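\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\A}{\mathcal{A}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\C}{\mathbb{C}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Upper triangular form for $R$--diagonal operators]
{A Short Proof of the Upper Triangular Form Property for $R$--diagonal Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of \'Sniady and Speicher that an
$R$--diagonal operator has a continuous family of invariant subspaces which
cut its spectrum into annuli. The spectral estimates and the dimensions of the
subspaces all follow from one operator inequality, which we derive directly
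from freeness. We also identify the one boundary case that has to be excluded
from the original statement.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Upper triangular matrices}

\subsubsection{Finite matrices}
By Schur's theorem, a complex matrix is upper triangular in a suitable
orthonormal basis, with the eigenvalues listed in order of increasing modulus.
The subspaces behind this form can be recognized from orbits alone. The
generalized eigenspaces for the eigenvalues of modulus at most $s$ add up to
the set of vectors whose orbits grow at exponential rate at most $s$.

\subsubsection{Upper triangular form property}
This description makes sense for any bounded operator $x$ on a Hilbert space
$\Ha$. Following Dykema and Haagerup \cite{DH}, for $s\geq 0$ put
$$V_s=\overline{\Big\{v\in\Ha:\ \limsup_{k\to\infty}\|x^kv\|^{1/k}\leq s\Big\}}$$
and let $p_s$ be the orthogonal projection onto $V_s$. The subspaces $V_s$ are
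$x$--invariant and increase with $s$. Given radii
$0=s_0<s_1<\dots<s_{n-1}<s_n=\infty$, the operator $x$ is therefore upper
triangular with respect to the projections
$$e_1=p_{s_1},\qquad e_i=p_{s_i}-p_{s_{i-1}}\quad(1<i<n),\qquad
e_n=I-p_{s_{n-1}}.$$
For a projection $e$, we always take the spectrum $\sigma(exe)$ on $e\Ha$; it
is empty if $e=0$. In the terminology of \cite{SS}, $x$ has the
{\bf upper triangular form property} if, for every choice of the radii,
\begin{equation}\label{eq:spectra}
\sigma(e_ixe_i)\subseteq\{z\in\C:\ s_{i-1}\leq|z|\leq s_i\}
\qquad\text{for all }1\leq i\leq n.
\end{equation}

\subsection{Earlier work}

\subsubsection{Invariant subspaces}
Dykema and Haagerup \cite{DH} proved \eqref{eq:spectra} for circular free
Poisson elements by means of random matrices. \'Sniady and Speicher \cite{SS}
extended the result to $R$--diagonal operators. They develop a theory of
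$R$--diagonality with amalgamation, use it to build a triangular operator with
the distribution of $x$, and locate the spectra of its diagonal entries with
the $S$--transform and the spectral radius formula of Haagerup and Larsen
\cite{HL}.

Haagerup and Schultz \cite{HS09} later constructed spectral subspaces for every
operator in a $\mathrm{II}_1$ factor. Their theorem locates the Brown measures
of the diagonal entries. It does not locate the spectra, which in general can
be much larger; see \cite{DNZ}.

\subsubsection{Brown measure}
The Brown measure of an $R$--diagonal operator was found in \cite{HL} and
recovered in \cite{SS} from the triangular form. Further proofs appear in
\cite{HS07,BSS,Zh}. These work with free convolution or subordination and do not
address \eqref{eq:spectra}.

\subsection{Results and methods}
We prove the theorem of \'Sniady and Speicher without constructing a triangular
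model. Write $x=ua$, where $u$ is a Haar unitary free from $a$, and let $P$ be
the projection onto the span of the reduced words that begin with a positive
power of $u$. We show that
$$x^*\big(P-F(s)\big)x\ \geq\ s^2\big(P-F(s)\big)$$
for an explicit increasing function $F$. Comparing this inequality at two
values of $s$ gives \eqref{eq:spectra}, and the same inequality shows that the
trace of $p_s$ is $F(s)$. The only input from free probability is the
orthogonality of reduced words. We use no cumulants, amalgamation, free
convolution or random matrices, and none of the theorems mentioned above.

The statement in \cite{SS} needs one proviso. If $x$ is not invertible but has
a square integrable inverse, then $p_s=0$ for small $s>0$. Cutting at such a
radius leaves $0$ in the spectrum of the outer block, so \eqref{eq:spectra}
fails. Such cuts do not arise in the construction of \cite{SS}, where all the
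$e_i$ have positive trace. Theorem~\ref{theo:main} proves \eqref{eq:spectra} in
every other case.

Several ingredients are borrowed. Projections defined by the first letter of a
word go back to Powers \cite{Po} and, for free products, to Avitzour \cite{Av}.
Estimating growth rates by a monotone indefinite quadratic form is a standard
method in dynamics; see Wojtkowski \cite{Wo}. The parametrization of $F$ is that
of \cite{HS07}. The approximate backward orbits in Lemma~\ref{lem:backward} are
of the kind used in \cite{HS09}, and combining estimates for $x$ and $x^*$ is
in the spirit of Bishop's duality theory \cite{Bi}. To our knowledge, the
inequality above and the resulting proof are new.

Section~\ref{sec:prelim} fixes notation and defines $F$.
Section~\ref{sec:inequality} proves the inequality and its consequences for
orbits. Section~\ref{sec:main} contains the main theorem and the formula for
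the Brown measure.

\section{Preliminaries}\label{sec:prelim}

\subsection{Finite von Neumann algebras}
Throughout, $\NN\subseteq B(\Ha)$ is a von Neumann algebra with a faithful
normal tracial state $\phi$. We recall two standard facts.

\subsubsection{Spectra of corners}\label{subsec:corners}
An element of $\NN$ which is bounded below is invertible. Indeed, its polar
part $w$ is an isometry, and $\phi(I-ww^*)=0$ forces $w$ to be unitary. The same
holds in every corner $e\NN e$.

Consequently, if $y\in\NN$ leaves the range of a projection $e\in\NN$
invariant, then
\begin{equation}\label{eq:corners}
\sigma(y)=\sigma(eye)\cup\sigma\big((I-e)y(I-e)\big).
\end{equation}
For if $y-z$ is invertible, then $y-z$ is bounded below on $e\Ha$ and $(y-z)^*$
is bounded below on $(I-e)\Ha$, so both diagonal entries of $y-z$ are
invertible. The converse holds for every block triangular operator.

\subsubsection{Change of representation}\label{subsec:rep}
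The projection $p_s$ lies in the von Neumann algebra $W^*(x)$ and does not
depend on how this algebra is represented \cite{DH}. The first claim holds
because $V_s$ is invariant under every operator commuting with $x$. For the
second, any two faithful normal representations have unitarily equivalent
amplifications, and looking at coordinates shows that the projection associated
with $x\otimes I$ is $p_s\otimes I$.

Elements with the same $*$--distribution generate isomorphic tracial von
Neumann algebras. Thus $\phi(p_s)$ and $\sigma(e_ixe_i)$ depend only on the
$*$--distribution of $x$.

\subsection{$R$--diagonal operators}
A unitary $u$ is a Haar unitary if $\phi(u^k)=0$ for all $k\neq0$. An operator
is $R$--diagonal if multiplication by a unitary which is $*$--free from it does
not change its $*$--distribution \cite{NS,SS}. In particular, it has the
$*$--distribution of a product $ua$, where $u$ is a Haar unitary $*$--free from
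$a$. By Section~\ref{subsec:rep} we may, and do, assume that
$$x=ua,\qquad \NN=W^*(u,a),\qquad \Ha=L^2(\NN,\phi),$$
with $\NN$ acting by left multiplication. We put $\A=W^*(a)$ and note that
$x^*x=a^*a$.

The inner and outer radii of $x$ are
$$r=\phi\big((x^*x)^{-1}\big)^{-1/2},\qquad R=\phi(x^*x)^{1/2}.$$
Here $\phi((x^*x)^{-1})$ means
$\lim_{\lambda\downarrow0}\phi((\lambda+x^*x)^{-1})$, and $r=0$ if this limit
is infinite. Let $\delta$ be the trace of the projection onto $\ker x$. If
$r>0$, then $\delta=0$.

\subsection{The function $F$}
Whenever $F$ appears, we assume that $x^*x$ is not a scalar. For $\lambda>0$
put
\begin{equation}\label{eq:param}
g(\lambda)=\phi\big((\lambda+x^*x)^{-1}\big),\qquad
t(\lambda)=\lambda g(\lambda),\qquad
s(\lambda)=\Big(\frac1{g(\lambda)}-\lambda\Big)^{1/2}.
\end{equation}
As $\lambda$ runs from $0$ to $\infty$, the function $t$ increases strictly from
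$\delta$ to $1$, and $s$ increases strictly from $r$ to $R$
(cf.\ \cite[Lemma 4.8]{HS07} and \cite{Zh}). The claim about $t$ is clear. For
$s$, the Cauchy--Schwarz inequality gives
$$(s^2)'=\frac{\phi\big((\lambda+x^*x)^{-2}\big)}{g^2}-1>0.$$
The limit at $0$ is the definition of $r$, and the limit at $\infty$ follows
from $s^2=\phi\big(\lambda x^*x(\lambda+x^*x)^{-1}\big)/t$.

Define $F(s(\lambda))=t(\lambda)$, and set $F=\delta$ on $[0,r]$ and $F=1$ on
$[R,\infty)$. Then $F$ is continuous on $[0,\infty)$ and strictly increasing on
$[r,R]$.

\section{An operator inequality}\label{sec:inequality}

\subsection{Two projections}
A reduced word is a product whose letters are taken alternately from
$\{u^k:k\neq0\}$ and $\A_0=\{b\in\A:\phi(b)=0\}$. The reduced words, including
the empty word $I$, span a dense subspace of $\Ha$. By freeness, two reduced
words are orthogonal unless they have the same length and begin in the same
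one of these two sets. In that case their inner product is the product of the
inner products of corresponding letters \cite{VDN}.

Let $P,Q\in B(\Ha)$ be the projections onto the closed spans of the reduced
words that begin with a positive, respectively negative, power of $u$.

\begin{lemma}\label{lem:PQ}
We have $u^*Pu=I-Q$, and for every $b\in\A$
$$PbP=\phi(b)P,\qquad QbQ=\phi(b)Q,\qquad PbQ=QbP=0.$$
\end{lemma}

\begin{proof}
Multiplication by $u$ maps the reduced words that do not begin with a negative
power of $u$ onto those that begin with a positive power. Hence $u(I-Q)u^*=P$.

The other identities hold for $b=I$ because distinct powers of $u$ are
orthogonal. If $b\in\A_0$, then $b$ maps a reduced word beginning with a power
of $u$ to one beginning in $\A_0$, so $(P+Q)b(P+Q)=0$. The general case follows
by linearity.
\end{proof}

This already gives the following bounds of Haagerup and Larsen \cite{HL}.

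\begin{lemma}\label{lem:radius}
Every $z\in\sigma(x)$ satisfies $|z|\leq R$. If $x$ is invertible, then also
$|z|\geq r$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:PQ} we have $(I-P)x=uQa$, and therefore $(I-P)xP=0$ and
$$\|xP\|^2=\|Pa^*aP\|=R^2,\qquad \|(I-P)x\|^2=\|Qaa^*Q\|=R^2.$$
So $x$ is triangular with respect to $P$, with diagonal entries of norm at most
$R$. This proves the first claim. For the second, apply the first to
$u^*a^{-1}=u^*x^{-1}u$, whose outer radius is $1/r$.
\end{proof}

\subsection{The inequality}
For $r<s<R$ consider the selfadjoint contractions
$$J_s=P-F(s),\qquad J_s'=I-P-F(s).$$

\begin{theorem}\label{theo:inequality}
For $r<s<R$ we have
$$x^*J_sx\geq s^2J_s\qquad\text{and}\qquad xJ_s'x^*\geq s^2J_s'.$$
\end{theorem}

\begin{proof}
Let $s=s(\lambda)$ and $t=t(\lambda)=F(s)$. By \eqref{eq:param}, the operator
$$d=ts^2+(1-t)a^*a=(1-t)(\lambda+a^*a)\in\A$$
is positive and invertible, and
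$$s^2\phi(d^{-1})=\frac{s^2g(\lambda)}{1-t}=1,\qquad
\phi(ad^{-1}a^*)=\frac{1-\lambda g(\lambda)}{1-t}=1.$$
Put $T=sP+Qa$. Lemma~\ref{lem:PQ} gives
$$Td^{-1}T^*=s^2\phi(d^{-1})P+\phi(ad^{-1}a^*)Q=P+Q\leq I.$$
Thus $Td^{-1/2}$ is a contraction, which means that $T^*T\leq d$. Using
$u^*Pu=I-Q$ and $PQ=0$, we obtain
$$x^*J_sx-s^2J_s=a^*(1-t-Q)a-s^2(P-t)=d-T^*T\geq0.$$

Now apply this result to $u^*a^*$. The function $F$ is unchanged, because
$aa^*$ and $a^*a$ have the same distribution, while $P$ is replaced by $Q$.
Conjugation by $u$ takes $u^*a^*$ to $x^*$ and $Q$ to $I-P$, and gives the
second inequality.
\end{proof}

\subsection{Growth of orbits}
Iterating Theorem~\ref{theo:inequality}, we get for $r<s<R$, $v\in\Ha$ and
$k\geq0$
\begin{equation}\label{eq:iterate}
\begin{aligned}
\langle J_sx^kv,x^kv\rangle&\geq s^{2k}\langle J_sv,v\rangle,\\
\langle J_s'x^{*k}v,x^{*k}v\rangle&\geq s^{2k}\langle J_s'v,v\rangle.
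\end{aligned}
\end{equation}
It follows that the middle of a finite orbit is controlled by its two ends.

\begin{lemma}\label{lem:orbit}
Let $r<\alpha<\beta<R$. For all $v\in\Ha$ and $k,m\geq0$,
\begin{equation}\label{eq:orbit}
\big(F(\beta)-F(\alpha)\big)\|x^kv\|^2\leq
\beta^{2k}\|v\|^2+\alpha^{-2m}\|x^{k+m}v\|^2.
\end{equation}
The same holds with $x^*$ in place of $x$.
\end{lemma}

\begin{proof}
The left--hand side equals
$\langle J_\alpha x^kv,x^kv\rangle-\langle J_\beta x^kv,x^kv\rangle$. By
\eqref{eq:iterate} this is at most
$$\alpha^{-2m}\langle J_\alpha x^{k+m}v,x^{k+m}v\rangle
-\beta^{2k}\langle J_\beta v,v\rangle,$$
and $J_\alpha$, $J_\beta$ are contractions. For $x^*$ use $J'_\alpha$ and
$J'_\beta$.
\end{proof}

Next we show that vectors orthogonal to $V_s$ have approximate backward orbits
under $x^*$.

\begin{lemma}\label{lem:backward}
Let $r<\gamma<s<R$ and $w\in V_s^\perp$. There are vectors $y_k\in\Ha$ with
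$$\|y_k\|\leq\gamma^{-k}\|w\|\qquad\text{and}\qquad
\lim_{k\to\infty}\|x^{*k}y_k-w\|=0.$$
\end{lemma}

\begin{proof}
Let $E_k$ be the spectral projection of $|x^k|$ for the interval
$[0,\gamma^k]$. Put
$$y_k=x^k\,|x^k|^{-2}(I-E_k)w,$$
where the inverse is taken on the range of $I-E_k$. Then
$\|y_k\|\leq\gamma^{-k}\|w\|$ and $x^{*k}y_k=w-E_kw$. It remains to show that
$E_kw\to0$.

Fix $\alpha\in(\gamma,s)$. Since $\|x^kE_k\|\leq\gamma^k$,
Lemma~\ref{lem:orbit} with $\beta=s$ gives, for $0\leq j\leq k$,
$$\big(F(s)-F(\alpha)\big)\|x^jE_kw\|^2\leq
\Big(s^{2j}+\alpha^{2j}(\gamma/\alpha)^{2k}\Big)\|w\|^2.$$
Suppose that a subsequence of $(E_kw)$ converges weakly to $v$. Letting
$k\to\infty$ along it with $j$ fixed, we find
$(F(s)-F(\alpha))\|x^jv\|^2\leq s^{2j}\|w\|^2$ for every $j$. Hence $v\in V_s$,
and along this subsequence
$$\|E_kw\|^2=\langle E_kw,w\rangle\longrightarrow\langle v,w\rangle=0.$$
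Every subsequence of the bounded sequence $(E_kw)$ has a weakly convergent
subsequence, so $\|E_kw\|\to0$.
\end{proof}

\section{The main result}\label{sec:main}

\subsection{Upper triangular form for $R$--diagonal elements}

\begin{theorem}\label{theo:main}
Let $x$ be an $R$--diagonal operator.
\begin{enumerate}
\item\label{it:form} The inclusions \eqref{eq:spectra} hold for every choice of
radii $0<s_1<\dots<s_{n-1}$, unless $x$ is not invertible and $s_1\leq r$. In
that case $e_1=0$ and \eqref{eq:spectra} is false.
\item\label{it:trace} If $x^*x$ is not a scalar, then $\phi(p_s)=F(s)$ for all
$s\geq0$. In particular, $(p_s)$ is a strongly continuous family of
$x$--invariant projections in $W^*(x)$, and $0\neq p_s\neq I$ for $r<s<R$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $x^*x$ is a scalar, then $x$ is $R$ times a unitary. Then $p_s=0$ for $s<R$
and $p_s=I$ for $s\geq R$, and \eqref{eq:spectra} is obvious. Assume from now on
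that $x^*x$ is not a scalar, and write $q_s=I-p_s$. We first study a single cut,
that is, the inclusions
\begin{align}
\sigma(p_sxp_s)&\subseteq\{z:|z|\leq s\},\label{eq:inner}\\
\sigma(q_sxq_s)&\subseteq\{z:|z|\geq s\}.\label{eq:outer}
\end{align}

{\bf Estimates for spectra.}
Let $r<s<R$, and take $s<\alpha<\beta<R$. If
$\limsup_m\|x^mv\|^{1/m}\leq s$, then letting $m\to\infty$ in \eqref{eq:orbit}
gives
$$\big(F(\beta)-F(\alpha)\big)\|x^kv\|^2\leq\beta^{2k}\|v\|^2
\qquad(k\geq0).$$
By continuity this holds for all $v\in V_s$. So the spectral radius of $p_sxp_s$
is at most $\beta$. As $\beta$ can be arbitrarily close to $s$, we get
\eqref{eq:inner}.

Now take $r<\alpha<\beta<\gamma<s$ and $w\in V_s^\perp$, and let $y_k$ be as in
Lemma~\ref{lem:backward}. Apply \eqref{eq:orbit} to $x^*$ and $v=y_k$, and let
$k\to\infty$. Since $\beta^k\|y_k\|\to0$, we obtain
$$\big(F(\beta)-F(\alpha)\big)\|w\|^2\leq\alpha^{-2m}\|x^{*m}w\|^2
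\qquad(m\geq0).$$
The restriction of $x^*$ to its invariant subspace $V_s^\perp$ is
$(q_sxq_s)^*$. The case $m=1$ shows that it is bounded below, hence invertible
by Section~\ref{subsec:corners}. Letting $m\to\infty$ shows that its inverse has
spectral radius at most $1/\alpha$. As $\alpha$ can be arbitrarily close to $s$,
we get \eqref{eq:outer}.

{\bf The trace of $p_s$.}
Let $r<\beta<\gamma<s<\alpha<R$. If $\limsup_k\|x^kv\|^{1/k}\leq s$, then
\eqref{eq:iterate} gives
$$\langle J_\alpha v,v\rangle\leq\lim_{k\to\infty}\alpha^{-2k}\|x^kv\|^2=0.$$
If $w\in V_s^\perp$ and $y_k$ is as in Lemma~\ref{lem:backward}, it gives
$$\langle J'_\beta w,w\rangle
=\lim_{k\to\infty}\langle J'_\beta x^{*k}y_k,x^{*k}y_k\rangle
\geq-\lim_{k\to\infty}\beta^{2k}\|y_k\|^2=0.$$
In other words, $\|Pv\|^2\leq F(\alpha)\|v\|^2$ and
$\|Pw\|^2\leq(1-F(\beta))\|w\|^2$. Letting $\alpha,\beta\to s$, we conclude that
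$$\|Pp_s\|^2\leq F(s),\qquad \|Pq_s\|^2\leq1-F(s).$$
Let $\xi\in\Ha$ be the one--letter word $u$. It is a unit vector with
$P\xi=\xi$, so every projection $e\in\NN$ satisfies
$$\phi(e)=\phi(u^*eu)=\|eP\xi\|^2\leq\|Pe\|^2.$$
Thus $\phi(p_s)\leq F(s)$ and $1-\phi(p_s)\leq1-F(s)$, that is,
$\phi(p_s)=F(s)$.

{\bf The remaining radii.}
For $s\geq R$, Lemma~\ref{lem:radius} shows that $p_s=I$ and that
\eqref{eq:inner} holds, while \eqref{eq:outer} is trivial. For $0\leq s\leq r$ we
have $\ker x\subseteq V_s\subseteq V_{s'}$ for every $s'>r$, so
$\phi(p_s)=\delta=F(s)$. This completes the proof of (\ref{it:trace}); the
continuity follows from $\phi\big((p_s-p_{s'})^2\big)=|F(s)-F(s')|$.

If $0<s\leq r$, then $\delta=0$ and so $p_s=0$. Then \eqref{eq:inner} is
trivial, and for invertible $x$ Lemma~\ref{lem:radius} gives \eqref{eq:outer}.
Altogether, \eqref{eq:inner} holds for all $s>0$, and \eqref{eq:outer} holds
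whenever $s>r$ or $x$ is invertible.

{\bf Several cuts.}
For $i<n$ the operator $e_ixe_i$ is the last diagonal entry of the triangular
operator $p_{s_i}xp_{s_i}$. For $i>1$ it is the first diagonal entry of
$q_{s_{i-1}}xq_{s_{i-1}}$. By \eqref{eq:corners} its spectrum is contained in
the spectrum of each of these. Hence \eqref{eq:inner} and \eqref{eq:outer} imply
\eqref{eq:spectra} whenever $x$ is invertible or $s_1>r$.

Finally, suppose that $x$ is not invertible and $s_1\leq r$. Choose $i\geq2$
with $s_{i-1}\leq r<s_i$. Then $e_1=\dots=e_{i-1}=0$, so the range of $e_i$ is
invariant. Either $e_i=I$, or $I-e_i=q_{s_i}$ and \eqref{eq:outer} applies; in
both cases $0\notin\sigma((I-e_i)x(I-e_i))$. So \eqref{eq:corners} gives
$0\in\sigma(e_ixe_i)$, although $s_{i-1}>0$.
\end{proof}

\begin{remark}
The excluded case does occur. If $a$ is positive and its distribution has
density $3\rho^2$ on $0\leq\rho\leq1$, then $x=ua$ is not invertible, while
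$r=1/\sqrt3$. This reflects a fact found in \cite{HL}: the spectrum of such an
operator is a disc, although its Brown measure is supported on an annulus.
\end{remark}

\subsection{Brown measure of $R$--diagonal elements}
As in \cite{SS}, the triangular form determines the Brown measure $\mu_x$. We
use two results of Brown \cite{Br}. First, the Brown measure of an operator is a
probability measure supported on its spectrum. Second, if $p\in\NN$ is an
$x$--invariant projection other than $0$ and $I$, and $q=I-p$, then
$$\mu_x=\phi(p)\mu_{pxp}+\phi(q)\mu_{qxq},$$
where the measures on the right are computed in the corners with their
normalized traces.

\begin{corollary}[Haagerup and Larsen \cite{HL}]
If $x$ is $R$--diagonal and $x^*x$ is not a scalar, then $\mu_x$ is the rotation
invariant measure with
$$\mu_x\{z:|z|\leq s\}=F(s)\qquad\text{for all }s\geq0.$$
\end{corollary}

\begin{proof}
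For $|c|=1$ the element $cu$ is again a Haar unitary $*$--free from $a$, so
$\mu_x$ is rotation invariant. For $r<s<R$, Brown's results and
Theorem~\ref{theo:main} give
$$\mu_x\{z:|z|<s\}\leq F(s)\leq\mu_x\{z:|z|\leq s\}.$$
Since $F$ is continuous, the formula holds for $r<s<R$. It extends to all
$s\geq0$ by letting $s\downarrow r$ and $s\uparrow R$.
\end{proof}

\begin{remark}
In terms of Voiculescu's $S$--transform, \eqref{eq:param} reads
$s=S_{x^*x}(t-1)^{-1/2}$, which is the form of the result in \cite{HL}. Since
$F$ is strictly increasing on $[r,R]$, the support of $\mu_x$ is the whole
annulus $r\leq|z|\leq R$. Brown's results then show that the $i$th inclusion in
\eqref{eq:spectra} is an equality whenever $r<s_{i-1}<s_i\leq R$.
\end{remark}

\end{document}
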